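# A short proof of the structure theorem for blowup algebras of Hankel coordinate sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ansaldi, Lira, Mostafazadehfard, Saloni and Seccia determined the special fibers of the submaximal minors of the two extreme coordinate sections of a square Hankel matrix. We prove their Main Theorem directly, using only textbook facts. The proof rests on the two-dimensional kernel of a rectangular Hankel matrix. In the most degenerate case, this kernel is spanned by $v$ and $tv$ for a truncated power series $v$. In the least degenerate case, pairs of kernel vectors form a complete intersection, and the Rees algebra is its ring of $SL_2$-invariants modulo one determinant.

## 1. The theorem

### Notation

Let $K$ be a field of characteristic $0$, let $n\ge2$, and put $m=n+1$. All indices start at $0$. Set
$$\mathcal H=(x_{i+j})_{0\le i,j\le n},\qquad D=\det\mathcal H,\qquad H=(x_{i+j})_{0\le i<n,\ 0\le j\le m}.$$
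The suffix $[r]$ means that the last $r$ of the variables $x_0,\dots,x_{2n}$ are set to zero. In $K[x_0,\dots,x_{2n-r}]$, let $I[r]$ be the ideal of $n$-minors of $\mathcal H[r]$, and let $J[r]$ be generated by the forms $(\partial D/\partial x_k)[r]$ for $0\le k\le 2n$. We write $\mathcal R$ for the Rees algebra, $\mathcal F$ for the special fiber, and $\Theta$ for the rational map defined by an ideal.

For an $n\times(n+2)$ matrix $Y$, define a skew-symmetric matrix $P(Y)$ by
$$P(Y)_{ij}=(-1)^{i+j+1}\det(Y\text{ without columns }i,j)\qquad(0\le i<j\le m).$$
The entries of $P(H[r])$ generate $I[r]$ (Lemma 1). We present $\mathcal F$ and $\mathcal R$ using a corresponding skew-symmetric matrix of variables $p=(p_{ij})$. Four kinds of relations occur.

The *Eagon–Northcott relations* are the entries of $H[r]\,p$.

Put $\tilde p_{ij}=p_{i-1,j-1}$, with $\tilde p_{0j}=0$. For $0\le a<b<c<d\le m$, the *Plücker* and *Laplace relations* are
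$$\begin{aligned}
\mathrm{PLU}_{abcd}&=p_{ab}p_{cd}-p_{ac}p_{bd}+p_{ad}p_{bc},\\
\mathrm{LAP}_{abcd}&=p_{ab}\tilde p_{cd}-p_{ac}\tilde p_{bd}+p_{ad}\tilde p_{bc}+p_{bc}\tilde p_{ad}-p_{bd}\tilde p_{ac}+p_{cd}\tilde p_{ab}.
\end{aligned}$$
These are the coordinates of $\frac12p\wedge p$ and $p\wedge\tilde p$. Substituting $p_{ij}=(-1)^{i+j+1}T_{\{1,\dots,n+2\}\setminus\{i+1,j+1\}}$ gives the relations of [1], multiplied by $(-1)^{a+b+c+d}$.

Finally, let $Y$ have columns $Y_0,\dots,Y_m$, and put $Y^-=(Y_0\cdots Y_n)$ and $Y^+=(Y_1\cdots Y_m)$. Form the $n^2\times n^2$ matrix
$$\mathcal L(Y)=\begin{pmatrix}Y^-&Y_m&&&\\ Y^+&0&Y^-&&\\ &&Y^+&\ddots&\\ &&&\ddots&Y^-\\ &&&&Y^+\end{pmatrix}.$$
Laplace expansion along its $n$ block rows gives a form $f_{\rm LAP}\in K[p]$ of degree $n$ with $\det\mathcal L(Y)=f_{\rm LAP}(P(Y))$.

### Statement

**Theorem** (the Main Theorem of [1]).

1. *Let $I=I[n-1]$ and $J=J[n-1]$.*
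   - (a) *The Plücker and Laplace relations form a Gröbner basis of the defining ideal of $\mathcal F(I)$. The ring $\mathcal F(I)$ is Cohen–Macaulay and Koszul.*
   - (b) *The map $\Theta_J$ is birational onto its image. Both $\mathcal F(J)$ and $\mathcal F(I)$ have multiplicity $2^{n+1}-n-2$.*
2. *Let $I=I[1]$.*
   - (a) *The ring $\mathcal F(I)$ is Gorenstein. Its defining ideal is minimally generated by the Plücker relations and $f_{\rm LAP}$.*
   - (b) *These relations and the Eagon–Northcott relations define $\mathcal R(I)$, so $I$ is of fiber type. Every power of $I$ has a linear resolution. For $n\ge3$, the algebra $\mathcal R(I)$ is not Koszul.*

The restriction $n\ge3$ in the last sentence is not stated in [1], but it is necessary: for $n=2$ the Rees algebra is Koszul by [14]. A term order for 1(a) is given in §3.3.

### The previous proof

The only earlier proof I know is that of [1]. It depends on several substantial results.

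- Part 1(a) is reduced to the theorems of Ramkumar and Sammartano on $2$-determinantal ideals [14]. Their proof of Cohen–Macaulayness uses degenerations in a Hilbert scheme and the Conca–Varbaro theorem [6].
- Part 1(b) uses the birationality criterion of [8], syzygies computed in [5], a reduction theorem of [7], mixed multiplicities, and a multiplicity formula from [14].
- Part 2(a) uses factoriality of the Grassmannian and an irreducibility proof that tracks individual terms of $f_{\rm LAP}$.
- Part 2(b) invokes the theorem of Bruns, Conca and Varbaro [3, Theorem 3.7]. That theorem rests on the Akin–Buchsbaum–Weyman resolutions and a deformation argument.

### What is new

The contribution of this paper is the proof, which uses none of the results just listed. Part 1 comes from the single parametrization $v\mapsto v\wedge tv$. All the assertions of Part 2 come from one complete intersection, and no polynomial has to be proved irreducible. We also find that $f_{\rm LAP}$ is, up to a scalar and Plücker relations, a truncated Sylvester determinant of size only $2n$.

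Several ideas have precedents. Lemma 1 is a form of Lander's theorem that the inverse of a Hankel matrix is a Bezoutian [11]. The Wronskian is classically viewed as a linear projection of the Grassmannian; see [9]. Counting the facets of a complex of non-crossing intervals follows [15, 14], and Lin and Shen [12] shelled such a complex for scrolls. The hyperplanes in Lemma 2 appear in [7]. In Lemma 3, the degree argument is akin to [3, Lemma 2.4], and the resulting ideal is of the kind studied by Northcott [13].

### Standard facts used

We use basic dimension theory, Bézout's theorem, and the following.

- **(F1)** A complete intersection has no embedded primes and is resolved by its Koszul complex [4].
- **(F2)** The Stanley–Reisner ring of a pure shellable complex is Cohen–Macaulay [4, §5.1]. For a homogeneous ideal $\mathfrak a$, if $K[p]/\operatorname{in}(\mathfrak a)$ is Cohen–Macaulay, so is $K[p]/\mathfrak a$. A Gröbner basis of quadrics implies Koszulness, and Koszul algebras are defined by quadrics [2].
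- **(F3)** Rational representations of $SL_2$ are completely reducible. The $SL_2$-invariants of any number of vectors $(f_j,g_j)$ are generated by the brackets $f_ig_j-f_jg_i$, and the Plücker relations generate the relations among the brackets [16]. The ring $G=K[p]/(\mathrm{PLU})$ is a Gorenstein domain [10].

All assertions of the theorem can be checked after extending the field, so we assume that $K$ is algebraically closed.

## 2. The kernel and the Wronskian

Identify a vector $f=(f_0,\dots,f_m)$ with the polynomial $\sum f_jt^j$, and write $f\wedge g=(f_ig_j-f_jg_i)_{i,j}$. Expanding determinants with a repeated row gives $YP(Y)=0$. A skew-symmetric matrix killed by $Y$ lies in $\bigwedge^2\ker Y$. Hence:

> $(*)$ If $Y$ has rank $n$ over a field, the skew-symmetric solutions of $YQ=0$ form a line. It is spanned by $P(Y)$, and $P(Y)=f\wedge g$ for some basis $f,g$ of $\ker Y$.

Define the linear map $W(p)=\sum_{i,j}j\,p_{ij}t^{i+j-1}$. Then $W(f\wedge g)=fg'-f'g$ is the Wronskian.

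**Lemma 1.** *The entries of $P(H)$ and the $n$-minors of $\mathcal H$ have the same $K$-span, and*
$$W(P(H))=\sum_{k=0}^{2n}\frac{\partial D}{\partial x_k}\,t^k .$$

*Proof.* Let $A=\operatorname{adj}\mathcal H$, with entries out of range read as $0$. The matrix $Q_{ij}=A_{i,j-1}-A_{i-1,j}$, for $0\le i,j\le m$, is skew-symmetric. It satisfies
$$(HQ)_{kj}=D\,(\delta_{k,j-1}-\delta_{k+1,j})=0 .$$
Also $Q_{nm}=A_{nn}=P(H)_{nm}\neq0$. So $Q=P(H)$ by $(*)$, that is,
$$\sum P(H)_{ij}\,s^it^j=(t-s)\sum A_{ij}\,s^it^j .$$
Multiplication by $t-s$ is an injective $K$-linear map, so the two spans agree. Differentiating in $t$ and setting $s=t$ gives $W(P(H))=\sum A_{ij}t^{i+j}$. Finally, $\sum_{i+j=k}A_{ij}=\partial D/\partial x_k$ by the chain rule. ∎

Both assertions persist when variables are set to zero.

## 3. Proof of Part 1

In this section $H$ means $H[n-1]$, so $x_k=0$ for $k>m$. Let $X$ be the closure of the image of $\Theta_I:x\mapsto P(H)$. Its homogeneous coordinate ring is $\mathcal F(I)$. By Lemma 1, $\Theta_J=W\circ\Theta_I$.

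Regard vectors as elements of $K[t]/(t^{m+1})$, and put $u=x_m+x_{m-1}t+\dots+x_0t^m$. Then $(Hf)_i$ is the coefficient of $t^{m-i}$ in $uf$. Thus $Hf=0$ if and only if $uf\in\langle1,t\rangle$. When $x_m\ne0$, this gives
$$\ker H=\langle v,tv\rangle,\qquad v=u^{-1}.$$
Inversion is a birational self-map of $\mathbb P^m$. By $(*)$, after this change of coordinates $\Theta_I$ becomes the quadratic map
$$\Phi(v)=v\wedge tv .$$

### 3.1. Birationality

Normalize $v_0=1$. The class of $tv$ is represented by the polynomial $g=tv-v_mt^{m+1}$, so
$$W(\Phi(v))=vg'-v'g\equiv v^2-(m+1)v_mt^m\pmod{t^{m+1}}.$$
The constant term is $1$. For $1\le k\le m$, the coefficient of $t^k$ is $c_kv_k$ plus a polynomial in $v_1,\dots,v_{k-1}$, where $c_k=2$ for $k<m$ and $c_m=-n$. We can therefore recover $v_1,\dots,v_m$ successively.

Hence $W\circ\Phi$ is birational onto its image. So are $\Theta_J$, $\Phi$ and $W|_X$. In particular, $\dim X=m$.

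### 3.2. The degree

The coordinates of $\Phi$ are the $2$-minors of
$$\begin{pmatrix}v_0&v_1&\cdots&v_m\\0&v_0&\cdots&v_{m-1}\end{pmatrix}.$$
They all vanish only when $v$ is an eigenvector of multiplication by $t$, that is, at the point $v=t^m$. On the chart $v_m=1$, their ideal is generated by the $m$ minors that use the last column. With $\lambda=v_{m-1}$ and $v_{-1}=0$, these are $\lambda v_i-v_{i-1}$ for $0\le i<m$. So the base scheme is $\operatorname{Spec}K[\lambda]/(\lambda^{m+1})$, and it is locally cut out by $m$ equations.

Take $m$ general linear combinations of the minors. By Nakayama's lemma they cut out the base scheme near $t^m$. Since $\Phi$ is birational, their other common zeros are $\deg X$ reduced points. Bézout's theorem gives
$$\deg X=2^m-(m+1)=2^{n+1}-n-2 .$$

In characteristic $0$, linearly independent polynomials have nonzero Wronskian. So the center of the linear projection $W$ misses the Grassmannian, and hence misses $X$. As $W|_X$ is birational, $\deg W(X)=\deg X$. The coordinate ring of $W(X)$ is $\mathcal F(J)$, so 1(b) is proved.

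### 3.3. The Gröbner basis

If $p=v\wedge tv$, then $\tilde p=tv\wedge t^2v$, so $p\wedge p=p\wedge\tilde p=0$. Thus the Plücker and Laplace relations lie in the ideal $\mathcal K$ of $X$.

Order the monomials in the $p_{ij}$, $i<j$, by the following criteria in turn:

1. larger degree;
2. *smaller* sum of the squares of all indices;
3. larger product of the lengths $j-i$;
4. a lexicographic order.

This is a term order. The three terms of a Plücker relation tie under criterion 2, and
$$(c-a)(d-b)=(b-a)(d-c)+(d-a)(c-b).$$
In a Laplace relation, lowering the indices $k,l$ lowers the sum of squares by $2(k+l-1)$, which is largest exactly for $(k,l)=(c,d)$. Therefore
$$\operatorname{in}(\mathrm{PLU}_{abcd})=p_{ac}\,p_{bd},\qquad \operatorname{in}(\mathrm{LAP}_{abcd})=p_{ab}\,p_{c-1,d-1}.$$
The monomials of the second kind are exactly the $p_{ab}p_{cd}$ with $a<b\le c<d\le n$.

These squarefree monomials are the minimal nonfaces of a simplicial complex $\Sigma$. View $p_{ij}$ as the interval $[i,j]$, and call it *inner* if $j\le n$. A set of intervals is a face precisely when:

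- its inner intervals form a chain under inclusion, and
- for each of its intervals $[l,m]$, the point $l$ is not interior to any of its inner intervals.

So the facets correspond to chains
$$\sigma_1\subset\dots\subset\sigma_k\subseteq[0,n],\qquad k\ge1,\quad \sigma_s=[a_s,a_s+s].$$
The facet consists of the chain and the $n+2-k$ intervals $[l,m]$ with $l$ not interior to $\sigma_k$. Every facet thus has $n+2$ vertices.

There are $2^{j-i-1}$ chains with $\sigma_k=[i,j]$. This is also the number of subsets of $\{0,\dots,n\}$ with minimum $i$ and maximum $j$. Summing over $i<j$ shows that $\Sigma$ has $2^{n+1}-n-2$ facets.

By §3.2, the two sides of the surjection $K[\Sigma]\to K[p]/\operatorname{in}(\mathcal K)$ have the same dimension and multiplicity. The ring $K[\Sigma]$ is reduced and equidimensional, so any proper graded quotient has smaller dimension or smaller multiplicity. The surjection is therefore an isomorphism. Hence the relations form a Gröbner basis of $\mathcal K$, and $\mathcal F(I)$ is Koszul.

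### 3.4. Cohen–Macaulayness

By (F2) it suffices to shell $\Sigma$. List the facets by increasing $k$, then by increasing $\sum a_s$, breaking ties arbitrarily. Given $\tau$ before $\sigma$, we need a vertex of $\sigma\setminus\tau$ whose removal from $\sigma$ leaves a subset of an earlier facet.

*Suppose $\sigma_k\notin\tau$.* Remove $\sigma_k$. What remains lies in the facet of $\sigma_1\subset\dots\subset\sigma_{k-1}$ if $k>1$, and in $\tau$ if $k=1$.

*Suppose $\sigma_k\in\tau$.* Then the chain of $\tau$ also ends at $\sigma_k$. Call its left endpoints $b_1,\dots,b_k$. Both $(a_s)$ and $(b_s)$ decrease in steps of $0$ or $1$. We have $a_k=b_k$, and $a_s>b_s$ for some $s$.

The largest index with $a_s>b_s$ also satisfies $a_s>b_{s+1}\ge a_{s+1}$. So we may take the least $s<k$ with both $a_s>b_s$ and $a_s>a_{s+1}$. If $s>1$, then $a_{s-1}=a_s$, since otherwise $s-1$ would qualify.

Sliding $\sigma_s$ one unit to the left therefore preserves the inclusions in the chain and gives an earlier facet. Since $a_s\ne b_s$, we have $\sigma_s\notin\tau$, so $\sigma_s$ is the required vertex. This proves 1(a). ∎

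## 4. Proof of Part 2

Now $H$ means $H[1]$. Put $S=K[x_0,\dots,x_{2n-1}]$, with homogeneous maximal ideal $\mathfrak m$, and $C=K[f_0,\dots,f_m,g_0,\dots,g_m]$. Pairs of kernel vectors of $H$ are described by the ring
$$B=(S\otimes C)/(Hf,\,Hg).$$
Its $2n$ equations can be written as $Mx=0$. Here $M$ is the $2n\times2n$ truncated Sylvester matrix whose rows list the coefficients of $1,t,\dots,t^{2n-1}$ in $t^if$ and $t^ig$, for $0\le i<n$. Put $\Delta=\det M$.

### 4.1. A complete intersection

**Lemma 2.** *The ring $B$ is a complete intersection of dimension $2n+4$. Each of its associated primes contracts to $0$ or to $\mathfrak m$ in $S$.*

*Proof.* Let $1\le\rho<n$. We claim that the cone $\{x\in K^{2n}:\operatorname{rank}H\le\rho\}$ has dimension at most $2\rho-1$. It suffices to show that it meets the subspace
$$x_k=0\quad\text{for }k<\rho\text{ and for }2n-\rho<k<2n,$$
of codimension $2\rho-1$, only at the origin. For a nonzero point of this subspace, the first nonzero coordinate $x_k$ has $\rho\le k\le2n-\rho$. It fills an antidiagonal of $H$ of length $\min(k+1,\,n,\,2n+1-k)>\rho$, with zeros above it. So the rank exceeds $\rho$, proving the claim.

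Now stratify $\operatorname{Spec}B$ by $\rho=\operatorname{rank}H$. The fiber over $x$ is $(\ker H)^2$.

- The stratum $\rho=n$ is a rank $4$ vector bundle over a dense open subset of $K^{2n}$. It is irreducible of dimension $2n+4$.
- For $0<\rho<n$, the stratum has dimension at most $(2\rho-1)+2(n+2-\rho)=2n+3$.
- The stratum $\rho=0$ is the affine space $x=0$, of dimension $2n+4$.

There are $2n$ equations in $4n+4$ variables, so $B$ is a complete intersection and all its components have dimension $2n+4$. They are therefore the closures of the first and last strata. By (F1) there are no embedded primes. ∎

Below, a subscript $d$ denotes the part of degree $d$ in $f,g$. This is a finitely generated $S$-module, graded by degree in $x$.

**Lemma 3.** *We have $\Delta\neq0$. The ring $\bar B=B/(\Delta)$ is torsion-free over $S$, and each $\bar B_d$ has a linear $S$-free resolution.*

*Proof.* The equations of $B$ are bilinear. So the degree $d$ strand of their Koszul complex is a linear resolution of $B_d$, and $\operatorname{Tor}^S_i(B_d,K)$ is concentrated in degree $i$. In particular the socle of $B_d$, which is $\operatorname{Tor}^S_{2n}(B_d,K)(2n)$, lies in $x$-degree $0$.

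Let $\Gamma$ be the $S$-torsion of $B$. By Lemma 2, $\Gamma_d$ has finite length. Its top nonzero component lies in the socle. Hence $\Gamma$ lies in $x$-degree $0$, that is,
$$\Gamma\subseteq C\qquad\text{and}\qquad\mathfrak m\Gamma=0 .$$
If $C'$ is a graded vector space complement of $\Gamma$ in $C$, then $B=\Gamma\oplus(C'+\mathfrak mB)$ as $S$-modules. So $(B/\Gamma)_d$ is a direct summand of $B_d$ and has a linear resolution.

It remains to show that $\Delta\ne0$ and $\Gamma=(\Delta)$. The fiber of $\operatorname{Spec}B$ over $(f,g)\in K^{2n+4}$ is $\ker M$. Since $\dim B=2n+4$, this kernel is generically zero, and it cannot have dimension at least $2$ along a hypersurface. Thus $\Delta\ne0$, and the entries of $\operatorname{adj}M$ have no common factor.

The identity $\operatorname{adj}(M)Mx=\Delta x$ shows that $\Delta\in\Gamma$. Conversely, let $h\in\Gamma$. Each $hx_k$ is a $C$-linear combination of the entries of $Mx$, so $h\cdot\mathrm{Id}=NM$ for a matrix $N$ over $C$. Then $h\operatorname{adj}M=\Delta N$, and therefore $\Delta$ divides $h$. ∎

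### 4.2. Taking invariants

Let $SL_2$ act on each pair $(f_j,g_j)$ in the standard way, and trivially on $S$. By (F3), the invariant ring of $S\otimes C$ is $S\otimes G$, where $p=f\wedge g$.

Each pair $((Hf)_i,(Hg)_i)$ also transforms in the standard way, as does the corresponding pair of rows of $M$. So $\Delta$ is invariant. Write $\Delta=\delta(f\wedge g)$, where $\delta\in K[p]$ is a form of degree $n$.

**Proposition 4.** *We have $\mathcal R(I)\cong\bar B^{SL_2}\cong S[p]/(\mathrm{PLU},\,Hp,\,\delta)$, and every power of $I$ has a linear resolution.*

*Proof.* Put $E=\bar B^{SL_2}$. By complete reducibility, $E$ is the quotient of $S\otimes G$ by the invariants of the form
$$\sum_i\big(\alpha_i(Hf)_i+\beta_i(Hg)_i\big)+\gamma\Delta .$$
In such an expression, replace each pair $((Hf)_i,(Hg)_i)$ by a new vector of variables $(y_i,z_i)$, and project onto the invariants. The last term becomes a multiple of $\Delta$ by an invariant. The sum becomes an invariant that is linear in the new variables. By (F3), it is an $(S\otimes G)$-combination of the brackets $y_ig_j-z_if_j$.

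Substituting back commutes with the projection, and turns these brackets into the entries $(Hp)_{ij}$. Hence $E=S[p]/(\mathrm{PLU},Hp,\delta)$.

The part $E_k$ of degree $k$ in $p$ is $(\bar B_{2k})^{SL_2}$, a graded $S$-direct summand of $\bar B_{2k}$. By Lemma 3, it is torsion-free and has a linear resolution.

Now apply $(*)$ over the fraction field of $S$. It gives $P(H)=f\wedge g$ for some vectors $f,g$ in $\ker H$. For these vectors $Mx=0$, so $\delta(P(H))=0$. Thus $p\mapsto P(H)$ induces surjections $E_k\to I^k$.

Also by $(*)$, $E_1$ has rank at most $1$. Hence so does $E_k$, which is a quotient of $\operatorname{Sym}^kE_1$. A surjection from a torsion-free module of rank at most $1$ onto a nonzero ideal is an isomorphism. So $E\cong\mathcal R(I)$. ∎

Reducing modulo $\mathfrak m$ gives $\mathcal F(I)=G/(\delta)$. This ring is Gorenstein, because $G$ is a Gorenstein domain and $\delta$ is nonzero in $G$. The presentation in Proposition 4 now shows that $I$ is of fiber type.

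The Plücker quadrics are linearly independent, and $\delta$ has degree $n\ge2$ and lies outside their ideal. So together they minimally generate the ideal of $\mathcal F(I)$. For $n\ge3$ this ideal is not generated by quadrics. Neither is the ideal of $\mathcal R(I)$, which maps onto it, so $\mathcal R(I)$ is not Koszul.

### 4.3. The determinant of size $n^2$

It remains to replace $\delta$ by $f_{\rm LAP}$. Let $\Lambda$ be an $n\times n$ matrix with rows $\lambda_0,\dots,\lambda_{n-1}$. The row vector $(\lambda_{n-1},-\lambda_{n-2},\dots,\pm\lambda_0)$ annihilates $\mathcal L(Y)$ exactly when
$$\lambda_{n-1}Y_m=0\qquad\text{and}\qquad\lambda_{i+1}Y^-=\lambda_iY^+\quad(0\le i\le n-2).$$
Hence $\det\mathcal L(Y)=0$ if and only if there is a nonzero $\Lambda$ such that $\Lambda Y$ is a Hankel matrix with bottom right entry $0$.

For $Y=H$ we can take $\Lambda=\mathrm{Id}$. So $f_{\rm LAP}$ vanishes in $\mathcal F(I)=G/(\delta)$. Since both forms have degree $n$, we get $f_{\rm LAP}=c\,\delta$ in $G$ for some $c\in K$.

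Next take $Y$ of rank $n$ with $Y_0=Y_n=0$. Columns $0$ and $n$, together with the bottom right entry, meet every antidiagonal. So if $\Lambda Y$ is Hankel with bottom right entry $0$, then $\Lambda Y=0$, and therefore $\Lambda=0$. Thus $\det\mathcal L(Y)\ne0$, and $c\neq0$.

This proves Part 2 and completes the proof of the theorem. ∎
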